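# Optimal Testing of Stable Rank and Estimation of Schatten Norms from Sampled Entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable rank of a matrix is the ratio of its squared Frobenius norm to its squared operator norm. Balcan, Li, Woodruff and Zhang studied how many entries of a bounded matrix must be read to decide whether its stable rank is at most $d$, or remains above $d$ after any change of an $\varepsilon/d$ fraction of the entries. They left a gap between $\tilde\Omega(d^2/\varepsilon^2)$ and $\tilde O(d^3/\varepsilon^4)$. We close this gap with a non-adaptive tester that reads $O(d^2\varepsilon^{-2}\log^4 d)$ entries, for every $d$ above an absolute constant. The tester rests on an operator norm estimator whose cost is quadratic, rather than quartic, in the inverse relative accuracy. We also consider the $p$-th power of the normalized Schatten norm, $p>2$. Up to logarithmic factors, estimating it to within $\varepsilon$ takes $\varepsilon^{-\max\{2,\,4/(p-2)\}}$ non-adaptive queries.

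**MSC subject classifications:** Primary 68W20; secondary 68Q17, 62H12, 15A60.

**Keywords:** Stable rank; operator norm; Schatten norm; property testing; bounded entry model.

## 1. Introduction

Many methods for large matrices, such as row sampling, sketching and low-rank approximation, are efficient when a few singular values carry a good part of the spectrum. The relevant parameter is often the stable rank $\|A\|_F^2/\|A\|_{\rm op}^2$; see for instance [16]. Unlike the rank, it is insensitive to small perturbations. It is therefore useful to know how many entries must be inspected to learn whether it is small.

In this paper the matrix has entries in $[-1,1]$ and is accessed through entry queries. This bounded entry model was introduced by Balcan, Li, Woodruff and Zhang [2]. They determined the non-adaptive complexity of testing the rank up to logarithmic factors, but their bounds for the stable rank do not match. Their testers use $\tilde O(d^3/\varepsilon^4)$ entries or $\tilde O(d^{2.5}/\varepsilon^2)$ general linear measurements. Their non-adaptive lower bound, for a reparametrized form of the problem, is $\tilde\Omega(d^2/\varepsilon^2)$. For Schatten norms with $p>2$, they gave a tester that reads $\tilde O(\varepsilon^{-4p/(p-2)})$ entries.

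The whole spectrum was later studied in [5, 17]. For an $n\times n$ matrix, $\tilde O(\delta^{-4})$ entries give all singular values to within $\delta n$ [17]. These methods read one random submatrix in full, and they pay the fourth power of the inverse accuracy even when the singular value of interest is large.

We use instead a long chain of smaller random submatrices, each of which is read sparsely. The product along the chain gives the operator norm at a cost quadratic in the inverse accuracy. We then show that a matrix that is far from stable rank $d$ has a relative deficit of order $\varepsilon/\log d$ in its operator norm. Together these facts give the optimal exponents of $d$ and $\varepsilon$. Our lower bounds concern non-adaptive algorithms, and a logarithmic gap remains.

Section 2.1 introduces the estimator and states the upper bound for the stable rank. The matching lower bound is in Section 2.2, and Schatten norms are treated in Section 2.3. Section 3 specifies the algorithms, and Section 4 contains the proofs.

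### Notations

We write $[n]=\{1,\dots,n\}$. Functions on $[n]$ carry the inner product $\langle f,g\rangle=n^{-1}\sum_x f(x)g(x)$ and the norms $\|\cdot\|_1$, $\|\cdot\|_2$ of the uniform probability measure. An $n\times n$ matrix acts on functions as a kernel:
$$(Af)(x)=n^{-1}\sum_y A(x,y)f(y).$$

For an $a\times b$ matrix $B$ with ordinary singular values $\sigma_1\ge\sigma_2\ge\cdots$, the usual Frobenius and Schatten norms are denoted by $\|B\|_F$ and $\|B\|_{S_p}$. We set
$$s(B)=\frac{\sigma_1}{\sqrt{ab}},\qquad \phi(B)=\frac{\|B\|_F^2}{ab},\qquad F_p(B)=\sum_i\Big(\frac{\sigma_i}{\sqrt{ab}}\Big)^p .$$
Thus $s(A)$ is the operator norm of the kernel $A$, and the stable rank is $\phi(A)/s(A)^2$. The zero matrix has stable rank $0$.

An algorithm is *non-adaptive* if the positions it reads are chosen independently of the input. The letters $c,C$ denote positive absolute constants, and $c_p,C_p$ denote constants depending only on $p$. Their values may change from line to line.

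## 2. Main results

Throughout, $A\in[-1,1]^{n\times n}$.

### 2.1 Operator norm and stable rank

Fix an accuracy $\eta$, a scale $\lambda$ and a bound $\psi$, all in $(0,1]$. Put
$$q=\Big\lceil \frac2\eta\log\frac9\lambda\Big\rceil,\qquad k=\Big\lceil\frac{400q}{\lambda^2}\Big\rceil,\qquad \pi=\frac{\sqrt\psi}{q}. \tag{1}$$
Draw independent uniform indices $x_{i,a}\in[n]$ for $0\le i\le q$ and $a\in[k]$. Draw also independent Bernoulli($\pi$) variables $\xi_{i,a,b}$ for $i\in[q]$ and $a,b\in[k]$. Let $A_i=A$ for odd $i$ and $A_i=A^\top$ for even $i$. Define $k\times k$ matrices $B_i$ and the estimator $\hat s$ by
$$(B_i)_{ab}=\frac{\xi_{i,a,b}}{\pi k}\,A_i(x_{i-1,a},x_{i,b}),\qquad \hat s=\|B_1B_2\cdots B_q\|_F^{1/q}, \tag{2}$$
where the product is the ordinary matrix product. Only the entries with $\xi_{i,a,b}=1$ are read.

**Theorem 1.** *The estimator (2) is non-adaptive, and its expected number of queries is at most*
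$$C\,\frac{\sqrt\psi}{\lambda^4\eta^2}\,\log^2\frac9\lambda .$$
*If $\phi(A)\le\psi$, then with probability at least $0.9$ both of the following hold:*

1. $\hat s\le(1+\eta)\max\{s(A),\lambda\}$;
2. *if $s(A)\ge\lambda$, then $\hat s\ge(1-\eta)s(A)$.*

*Proof.* See Section 4.1. ∎

We say that $A$ is *$(d,\varepsilon)$-far* if every matrix in $[-1,1]^{n\times n}$ that differs from $A$ in at most $(\varepsilon/d)n^2$ entries has stable rank larger than $d$. A *tester* accepts every matrix of stable rank at most $d$ and rejects every $(d,\varepsilon)$-far matrix, in each case with probability at least $2/3$.

The normalization $\varepsilon/d$ is that of [2]. It is the natural one, because overwriting a $1/d$ fraction of the rows with ones always brings the stable rank down to at most $d$.

**Theorem 2.** *For all $n\ge1$, $d\ge512$ and $\varepsilon\in(0,1]$, there is a non-adaptive tester that reads at most*
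$$C\,\frac{d^2}{\varepsilon^2}\,\log^4 d$$
*entries.*

*Proof.* See Section 4.2. ∎

**Remark 1.** Up to logarithms, Theorem 2 improves the entry bound of [2] by a factor $d/\varepsilon^2$. An entry is a particular linear measurement, so it also improves the bound $\tilde O(d^{2.5}/\varepsilon^2)$ for that stronger model.

The plan of reducing the test to operator norm estimation, by modifying entries along a top singular vector, comes from [2]. Estimating spectral moments by products along walks is also a known idea. It appears in [10, 12] and is applied in [2] to linear measurements. Entrywise sparsification goes back to [1]. What is new here is the analysis of the sparse chain (2), and the size of the deficit in Lemma 2 below.

### 2.2 Lower bound for the stable rank

The next result shows that Theorem 2 is optimal up to logarithms, for the problem exactly as defined above.

**Theorem 3.** *There is an absolute constant $\varepsilon_0>0$ with the following property. For every integer $d\ge2$, every $\varepsilon\le\varepsilon_0$ and all sufficiently large $n$, any non-adaptive tester needs at least*
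$$c\,\frac{d^2}{\varepsilon^2\log(1/\varepsilon)}$$
*queries.*

*Proof.* See Section 4.3. ∎

The hard instance is a bounded version of the spiked rectangular matrix used in [2, 13]. The same instance shows that, when $\psi=1$, the factor $\lambda^{-4}\eta^{-2}$ in Theorem 1 is necessary for non-adaptive estimators.

### 2.3 Extension to Schatten norms

For $p>2$ we have $F_p(A)\in[0,1]$. Let $Q_p(\varepsilon)$ be the least number of non-adaptive queries that suffices, for every $n$ and every $A$, to estimate $F_p(A)$ to within $\varepsilon$ with probability at least $2/3$.

**Theorem 4.** *Fix $p>2$ and let $\varepsilon$ be sufficiently small. If $2<p<4$, then*
$$c_p\big(\varepsilon\log^{2p}(1/\varepsilon)\big)^{-4/(p-2)}\le Q_p(\varepsilon)\le C_p\,\varepsilon^{-4/(p-2)} .$$
*If $p\ge4$, then*
$$c_p\,\varepsilon^{-2}\le Q_p(\varepsilon)\le C_p\,\varepsilon^{-2}\log^2(1/\varepsilon).$$

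*Proof.* See Section 4.4. ∎

**Remark 2.** Estimating the singular values as in [17] and discarding the small ones gives $\tilde O(\varepsilon^{-4/\min\{1,\,p-2\}})$ queries. Theorem 4 shows that this exponent is optimal for $p\le3$, and lowers it to the optimal value for every $p>3$. Theorem 4 concerns additive estimation, and we make no claim about the Hamming distance version of the Schatten problem in [2].

## 3. Implementation

The cost of both procedures below is bounded independently of $n$.

**The stable rank tester.** If $n<2d/\varepsilon$, read the whole matrix. Otherwise put
$$m=\lceil\log_2(8d)\rceil,\qquad \delta=\frac{\varepsilon}{1000m},\qquad \eta_\psi=\frac{\varepsilon\,\psi^{-7/8}}{256m}, \tag{3}$$
and proceed as follows.

1. Let $\hat\phi$ be the mean of the squares of $\lceil20/\delta^2\rceil$ independent uniform entries.
2. For each $\psi\in\{1,\frac12,\frac14,\dots\}$ with $\psi\ge\varepsilon/4$, compute an independent estimator $\hat s_\psi$ by (2), with parameters $\psi$, $\eta=\eta_\psi$ and $\lambda^2=\psi/(16d)$.
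3. If $\hat\phi<\varepsilon/8$, accept.
4. Otherwise take the smallest $\psi$ in the list with $\psi\ge\min\{1,2\hat\phi\}$. Accept if and only if $d\,\hat s_\psi^2\ge(1-4\eta_\psi)\hat\phi$.

All positions are drawn before any entry is read. If their number exceeds 100 times its expectation, the tester stops and answers arbitrarily.

**The Schatten norm estimator.** We use the antithetic multilevel Monte Carlo method; see [8, 9]. Starting from $1\times1$, double the number of rows and the number of columns alternately. The shape at level $j$ then has $2^j$ entries.

Let $B$ be a submatrix of $A$ of this shape, with independent uniform row and column indices. For $j\ge1$, let $B'$ and $B''$ be its two halves of level $j-1$, and set
$$\Delta_j=F_p(B)-\tfrac12\big(F_p(B')+F_p(B'')\big).$$
At level $0$, set $\Delta_0=F_p(B)$. The estimator is
$$\hat F=\sum_{j=0}^J\bar\Delta_j,$$
where $\bar\Delta_j$ is the mean of $N_j$ independent copies of $\Delta_j$, and different levels are independent. The integers $J$ and $N_j$ are given in Section 4.4.

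## 4. Proofs of main results

### 4.1 Proof of Theorem 1

The expected number of queries is at most $qk^2\pi=k^2\sqrt\psi$, which gives the stated bound. Write $s=s(A)$, $\Lambda=\max\{s,\lambda\}$ and $T=\hat s^{\,q}$.

For a path $a=(a_0,\dots,a_q)\in[k]^{q+1}$, put
$$W_a=\prod_{i=1}^q\frac{\xi_{i,a_{i-1},a_i}}{\pi}\,A_i(x_{i-1,a_{i-1}},x_{i,a_i}).$$
The $(a_0,a_q)$ entry of $B_1\cdots B_q$ is $k^{-q}$ times the sum of $W_a$ over the paths with these endpoints.

For $i<j$, let $A_{i,j}$ be the kernel of the composition $A_{i+1}\cdots A_j$. Define nonnegative kernels by
$$K_{i,j}(x,y)=\begin{cases}A_{i,j}(x,y)^2/\pi,& j=i+1,\\ A_{i,j}(x,y)^2,& j\ge i+2.\end{cases}$$

The *contact set* of two paths $a,a'$ is $I=\{i:a_i=a_i'\}$. At most $k^{2(q+1)-|I|}$ ordered pairs of paths have contact set $I$. Outside $I$ the two paths use independent indices. They share the Bernoulli variable of step $i$ exactly when $i-1,i\in I$. Hence, when $W_aW_{a'}$ is averaged conditionally on the shared indices, the part between consecutive contacts $i<j$ contributes the kernel $K_{i,j}$.

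By Lemma 1 below,
$$\frac{s(K_{i,i+h})}{k}\le\Lambda^{2h}b_h,\qquad\text{where}\quad b_1=\frac1{400},\quad b_h=\frac1{400q}\ \ (h\ge2). \tag{4}$$
Note that $\sum_{h\le q}b_h\le1/200$.

**Upper estimate.** The pairs of paths in the expansion of $T^2$ have contact sets $0=i_0<\dots<i_\ell=q$. Therefore
$$\mathbb E\,T^2\le\sum_{I\ni 0,q}k^{1-\ell}\big\langle 1,K_{i_0,i_1}\cdots K_{i_{\ell-1},i_\ell}1\big\rangle\le k\Lambda^{2q}\sum_{\ell\ge1}\ \sum_{h_1+\dots+h_\ell=q}b_{h_1}\cdots b_{h_\ell}.$$
The composition with all parts equal to $1$ contributes $400^{-q}\le1/(400q)$. Every other composition has a part of length at least $2$, and this length is determined by the remaining parts. These compositions contribute at most
$$\frac1{400q}\sum_{\ell\ge1}\ell\,200^{-(\ell-1)}\le\frac2{400q}.$$
Since $k\le401q/\lambda^2$, we obtain $\mathbb E\,T^2\le4\Lambda^{2q}/\lambda^2$. By Markov's inequality, $T\le9\Lambda^q/\lambda$ with probability at least $0.95$. On this event, (1) gives $\hat s\le e^{\eta/2}\Lambda\le(1+\eta)\Lambda$.

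**Lower estimate.** Suppose that $s\ge\lambda$, so that $\Lambda=s$. Let $f_0,\dots,f_q$ be alternately the left and right functions of a top singular pair of $A$, with $\|f_i\|_2=1$. Then
$$A_if_i=sf_{i-1},\qquad A_i^\top f_{i-1}=sf_i .$$
The entries of $A$ are bounded by $1$, so $\|f_i\|_\infty\le1/s$, and consequently $\|f_i^2\|_2\le1/s$. Put
$$Z=k^{-(q+1)}\sum_a f_0(x_{0,a_0})\,W_a\,f_q(x_{q,a_q}).$$
We have $\mathbb E Z=s^q$.

In $\mathbb E Z^2$, the pairs with empty contact set contribute at most $s^{2q}$. The pairs with contact set $i_0<\dots<i_\ell$ contribute at most
$$k^{-\ell-1}s^{2i_0}s^{2(q-i_\ell)}\big\langle f_{i_0}^2,\,K_{i_0,i_1}\cdots K_{i_{\ell-1},i_\ell}f_{i_\ell}^2\big\rangle\le\frac{s^{2q}}{ks^2}\prod_{t=1}^\ell b_{i_t-i_{t-1}} .$$
Summing over $i_0$, $\ell$ and the gaps gives
$$\operatorname{Var}Z\le s^{2q}\,\frac{q+1}{ks^2}\sum_{\ell\ge0}200^{-\ell}\le\frac{s^{2q}}{100}.$$
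Thus $Z\ge s^q/2$ with probability at least $0.96$.

For $i\in\{0,q\}$, let $M_i=k^{-1}\sum_{a\in[k]} f_i(x_{i,a})^2$. It has mean $1$ and variance at most $1/(ks^2)\le1/400$. Hence $M_0,M_q\le2$ with probability at least $0.995$. By the Cauchy–Schwarz inequality, $Z\le T\sqrt{M_0M_q}$.

On these events $T\ge s^q/4$, so $\hat s\ge e^{-\eta/2}s\ge(1-\eta)s$. The three failure probabilities add up to less than $0.1$. ∎

**Lemma 1.** *If $\phi(A)\le\psi$, then (4) holds.*

*Proof.* Let $h\ge2$. Each row of $A_{i,i+h}$ is the image of a row of $A_{i+1}$ under $h-1$ operators of norm $s$. Its squared $L_2$ norm is therefore at most $s^{2h-2}$, and the same holds for the columns. So all row and column averages of the nonnegative kernel $K_{i,i+h}$ are at most $\Lambda^{2h-2}$. Schur's test gives $s(K_{i,i+h})\le\Lambda^{2h-2}$, and (4) follows from $k\Lambda^2\ge400q$.

For $h=1$, the operator norm is at most the Hilbert–Schmidt norm. Since $A(x,y)^4\le A(x,y)^2$, we get
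$$s(K_{i,i+1})\le\frac{\sqrt\psi}{\pi}=q\le \frac{k\Lambda^2}{400}.\qquad∎$$

### 4.2 Proof of Theorem 2

We may assume $n\ge2d/\varepsilon$. By Theorem 1, the run with parameter $\psi$ has expected cost at most
$$C\sqrt\psi\cdot\frac{d^2}{\psi^2}\cdot\frac{m^2\psi^{7/4}}{\varepsilon^2}\cdot\log^2\frac d\psi=C\,\frac{d^2m^2}{\varepsilon^2}\,\psi^{1/4}\log^2\frac d\psi .$$
The sum over dyadic $\psi$ is $O(d^2\varepsilon^{-2}\log^4d)$, and Step 1 costs less. The tester stops early with probability at most $0.01$.

Write $\phi=\phi(A)$ and $s=s(A)$. By Chebyshev's inequality, with probability at least $0.95$,
$$|\hat\phi-\phi|\le\delta\sqrt\phi. \tag{5}$$
Assume that (5) holds. If $A$ is far, then $\phi\ge\varepsilon/4$ by Lemma 2 below, so $\hat\phi\ge\varepsilon/8$. Hence Step 3 makes no error.

Suppose now that $\hat\phi\ge\varepsilon/8$. Let $\psi$ be the value chosen in Step 4, and put $\eta=\eta_\psi\le1/100$. From (5) we get $\phi\ge\varepsilon/16$, and then $|\hat\phi/\phi-1|\le1/100$. It follows that
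$$\phi\le\psi\le5\phi,\qquad |\hat\phi/\phi-1|\le\sqrt5\,\delta\,\psi^{-1/2}\le\eta .$$
The estimator $\hat s_\psi$ is independent of Step 1, so the conclusions of Theorem 1 hold for it with probability at least $0.9$. Assume that they do.

**Case 1: the stable rank is at most $d$.** Then $s^2\ge\phi/d\ge\lambda^2$, and
$$d\,\hat s_\psi^2\ge(1-\eta)^2\phi\ge(1-3\eta)\hat\phi .$$
The tester accepts.

**Case 2: $A$ is far.** Lemma 2 and $\phi\le\psi$ give $ds^2\le(1-8\eta)\phi$. Also $d\lambda^2\le5\phi/16\le(1-8\eta)\phi$. Therefore
$$d\,\hat s_\psi^2\le\frac{(1+\eta)^2(1-8\eta)}{1-\eta}\,\hat\phi<(1-4\eta)\hat\phi .$$
The tester rejects.

The total error probability is at most $0.16$. ∎

**Lemma 2.** *Let $d\ge512$ and $n\ge2d/\varepsilon$, and let $m$ be as in (3). If $A$ is $(d,\varepsilon)$-far, then $\phi=\phi(A)$ and $s=s(A)$ satisfy*
$$\phi\ge\frac\varepsilon4,\qquad ds^2\le\phi-\frac{\varepsilon\,\phi^{1/8}}{32m}.$$

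*Proof.* Put $\tau=\varepsilon/d$ and $\Psi(A)=s(A)^2-\phi(A)/d$. Call $A'\in[-1,1]^{n\times n}$ *admissible* if it differs from $A$ in at most $\tau n^2$ entries. Since $A$ is far, $\Psi(A')<0$ for every admissible $A'$. In particular $s^2<1/d$. The assumption on $d$ gives $m\ge8$ and $d\ge32m$.

First overwrite $\lfloor\tau n\rfloor$ rows with ones. The resulting matrix has $s(A')^2\ge\tau/2$ and $\phi(A')\le\phi+\tau$. Hence $\phi>\varepsilon/2-\tau\ge\varepsilon/4$.

If $s^2<\phi/(2d)$, then $ds^2\le\phi-\varepsilon/8$ and we are done. So assume that
$$s^2\ge\frac{\phi}{2d}\ge\frac\tau8. \tag{6}$$
It suffices to find an admissible $A'$ with
$$\Psi(A')-\Psi(A)\ge\frac{\tau\phi^{1/8}}{32m}. \tag{7}$$
Let $u,v$ satisfy $Av=su$, $A^\top u=sv$ and $\|u\|_2=\|v\|_2=1$. Put $\mu=\|u\|_1$.

**Case 1: $\mu^2>1/(8m)$.** Let $\beta=\lfloor\tau n\rfloor/n\ge\tau/2$. Replace the $\beta n$ columns on which $|v|$ is smallest by $\operatorname{sign}(u)$. These columns contributed at most $\beta s^2$ to $\|A^\top u\|_2^2=s^2$, and they now contribute $\beta\mu^2$. Moreover $\phi$ grows by at most $\beta$. Therefore
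$$\Psi(A')-\Psi(A)\ge\beta\Big(\mu^2-s^2-\frac1d\Big)\ge\frac\tau2\Big(\frac1{8m}-\frac2d\Big)\ge\frac{\tau}{32m},$$
which implies (7).

**Case 2: $\mu^2\le1/(8m)$.** Let $H=\|v\|_\infty$. From $sv=A^\top u$ we get $1\le H\le\mu/s$. Put $R=(2H)^{1/m}$. By (6),
$$R^2\le(8d/\phi)^{1/m}\le2\phi^{-1/8}.$$

The set $\{|v|>1/2\}$ carries at least $3/4$ of $\|v\|_2^2$. It is the union of $m$ bands of the form $\{t/R<|v|\le t\}$ with $t\le H$. So one of these bands, call it $D$, has
$$\omega:=\|v1_D\|_2^2\ge\frac1{2m}.$$
In particular $\mu^2\le\omega/4$ and $\omega d\ge16$.

With $t$ the upper level of $D$, define
$$w=\frac{v1_D}{t},\qquad \gamma=\langle w,v\rangle^2=\frac{\omega^2}{t^2},\qquad \rho=\frac{|D|}{n}.$$
Then $\|w\|_\infty\le1$ and
$$\|w\|_2^2=\frac\gamma\omega,\qquad \rho\le\frac{R^2\gamma}{\omega},\qquad \gamma\ge\frac{\omega^2s^2}{\mu^2}\ge4\omega s^2\ge16\mu^2s^2. \tag{8}$$

By Markov's inequality, at least half of the rows $x$ satisfy $|u(x)|\le2\mu$. Choose $\beta n=\lfloor n\min\{1/2,\tau/\rho\}\rfloor$ of them, so that $\beta\ge\frac12\min\{1/2,\tau/\rho\}$. In each chosen row, replace the entries in $D$ by those of $w$ or of $-w$, and leave the other entries unchanged. Choose the sign to agree with that of $\langle A(x,\cdot)1_{D^c},v\rangle$. The new matrix $A'$ is admissible.

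In each chosen row we have $(A'v)(x)^2\ge\gamma$, whereas $(Av)(x)^2\le4\mu^2s^2\le\gamma/4$. Also $\phi$ grows by at most $\beta\|w\|_2^2$. Using (8) and (6), we get
$$\Psi(A')-\Psi(A)\ge\beta\Big(\frac{3\gamma}4-\frac{\gamma}{\omega d}\Big)\ge\frac{\beta\gamma}2\ge\min\Big\{\frac{\omega s^2}2,\frac{\tau\omega}{4R^2}\Big\}\ge\frac{\omega\tau\phi^{1/8}}{16}.$$
This gives (7). ∎

### 4.3 Proof of Theorem 3

Put $\tau=\varepsilon/d$ and $\eta=C_1\varepsilon\sqrt{\log(1/\varepsilon)}$, where $C_1$ is a large absolute constant. Choose $\varepsilon_0$ so that $\eta\le1/4$. Let $\theta^2=3\eta/(d-1)$.

Consider two laws for a matrix $X\in\{\pm1\}^{n\times d}$.

- Under $P_0$, the entries are independent and uniform.
- Under $P_1$, we first draw uniform $y\in\{\pm1\}^n$ and $z\in\{\pm1\}^d$. Given these, the entries are independent with $\mathbb E X_{ai}=\theta y_az_i$.

Form $A$ by repeating each column of $X$ exactly $h=\lfloor(1-\eta)n/d\rfloor$ times, and filling the remaining columns with independent uniform signs. Write $A=A^0+A^1$, where $A^0$ is supported on the $d$ groups of repeated columns and $A^1$ on the others. Then $\phi(A)=1$ and $s(A^1)\to0$. All limits in this proof are in probability as $n\to\infty$.

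**Under $P_1$ the stable rank is at most $d$.** Given $z$, the rows of $X$ are independent, with second moment matrix $(1-\theta^2)I+\theta^2zz^\top$. This matrix has norm $1+3\eta$. Hence
$$d\,s(A)^2\ge d\,s(A^0)^2\to(1-\eta)(1+3\eta)>1 .$$

**Under $P_0$ the matrix is far.** Here $s_0=s(A^0)$ satisfies $ds_0^2\to1-\eta$. With probability tending to one, every sign pattern occurs among the rows of $X$ with frequency between $2^{-d-1}$ and $2^{-d+1}$. We work on this event.

Let $u$ belong to the column space of $A^0$, with $\|u\|_2\le1$. Then $u(a)=\sum_i\alpha_iX_{ai}$ with $\sum_i\alpha_i^2\le2$. By Hoeffding's inequality, the fraction of rows with $|u|>t$ is at most $4e^{-t^2/4}$. Splitting at $t=2\sqrt{\log(e/x)}$, we see that every $g:[n]\to[0,1]$ with mean $x$ satisfies
$$\langle|u|,g\rangle\le Cx\sqrt{\log(e/x)}. \tag{9}$$

Let $v$ belong to the row space of $A^0$, with $\|v\|_2\le1$. It takes a constant value $v_i$ on group $i$ and vanishes outside the groups. Moreover $\sum_iv_i^2\le n/h\le2d$.

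Now let $A+E\in[-1,1]^{n\times n}$, where $E$ has at most $\tau n^2$ nonzero entries. Let $x_i$ be the fraction of the entries of group $i$ that are changed. Then $\sum_ix_i\le2\varepsilon$. By (9), the Cauchy–Schwarz inequality and the monotonicity of $x\log(e/x)$ on $(0,1]$,
$$|\langle u,Ev\rangle|\le\frac Cd\sum_i|v_i|\,x_i\sqrt{\log(e/x_i)}\le\frac{C\varepsilon\sqrt{\log(1/\varepsilon)}}{\sqrt d}=:\zeta .$$

Take arbitrary unit functions $u,v$. Let $a$ and $b$ be the norms of their components orthogonal to the column space and to the row space of $A^0$, respectively. Then
$$\begin{aligned}\langle u,(A^0+E)v\rangle&\le s_0\sqrt{(1-a^2)(1-b^2)}+\zeta+s(E)(a+b)\\&\le s_0-\tfrac12s_0(a^2+b^2)+\zeta+s(E)(a+b)\\&\le s_0+\zeta+s(E)^2/s_0 .\end{aligned}$$
Since $s(E)^2\le4\tau$, we obtain, uniformly in $E$,
$$\sqrt d\,s(A+E)\le1-\frac\eta2+C\varepsilon\sqrt{\log(1/\varepsilon)}+o(1)\le1-\frac\eta4,$$
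provided $C_1$ is large enough. On the other hand, $\phi(A+E)\ge1-\tau>1-\eta/4$. Thus $A$ is far with probability tending to one.

**The two laws are hard to distinguish.** After conditioning on the randomness of the tester, we may fix its $Q$ queries. The entries of $A^1$ carry no information. The other queries reveal a set $G$ of at most $Q$ entries of $X$, which we view as a bipartite graph.

For the two laws of these entries, the second moment of the likelihood ratio is
$$1+\chi^2=\mathbb E_{y,z}\prod_{(a,i)\in G}(1+\theta^2y_az_i)=\sum_{G'}\theta^{2|G'|},$$
where $G'$ ranges over the edge sets in $G$ with all degrees even. Each such set is a disjoint union of cycles.

If $M$ is the biadjacency matrix of $G$, the number of cycles of length $2j$ is at most $\operatorname{tr}(MM^\top)^j\le Q^j$. Hence
$$1+\chi^2\le\exp\Big(\sum_{j\ge2}(Q\theta^4)^j\Big).$$
If $Q\theta^4\le1/4$, the total variation distance is at most $\frac12\sqrt{e^{1/12}-1}<1/6$. A tester requires distance at least $1/3-o(1)$. Therefore
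$$Q>\frac{\theta^{-4}}4\ge \frac{c\,d^2}{\varepsilon^2\log(1/\varepsilon)}.\qquad∎$$

### 4.4 Proof of Theorem 4

**Upper bounds.** Put $\kappa=\min\{1,p/2-1\}$. The sum $\sum_{j\le J}\mathbb E\Delta_j$ telescopes to $\mathbb E F_p(B)$, where $B$ has level $J$. For fixed $A$, the quantity $F_p(B)$ is a bounded continuous function of the empirical distributions of the row and column indices. So this expectation tends to $F_p(A)$ as $J\to\infty$.

By Lemma 3 below,
$$|\mathbb E\hat F-F_p(A)|\le\sum_{j>J}|\mathbb E\Delta_j|\le C_p2^{-\kappa J/2}.$$
Choose the least $J$ for which the right side is at most $\varepsilon/2$. Then $2^J\le C_p\varepsilon^{-2/\kappa}$. Put
$$S=\sum_{j\le J}2^{j(1-\kappa)/2},\qquad N_j=\big\lceil C_p'\,\varepsilon^{-2}S\,2^{-j(1+\kappa)/2}\big\rceil .$$
For $C_p'$ large enough, Lemma 3 gives
$$\operatorname{Var}\hat F\le C_p\sum_{j\le J}\frac{2^{-\kappa j}}{N_j}\le\frac{\varepsilon^2}{12}.$$
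Thus $|\hat F-F_p(A)|\le\varepsilon$ with probability at least $2/3$.

The number of queries is at most
$$\sum_{j\le J}2^jN_j\le C_p'\,\varepsilon^{-2}S^2+2^{J+1}.$$
This is at most $C_p\varepsilon^{-4/(p-2)}$ if $p<4$, and at most $C_p\varepsilon^{-2}\log^2(1/\varepsilon)$ if $p\ge4$.

**Lower bound for $p\ge4$.** If the entries are independent signs of mean $t$, then $F_p(A)\to|t|^p$ in probability as $n\to\infty$. An estimator therefore distinguishes $t=1/2$ from $t=1/2+C_p\varepsilon$. The Kullback–Leibler divergence per entry is at most $C_p\varepsilon^2$, so $c_p\varepsilon^{-2}$ queries are needed.

**Lower bound for $2<p<4$.** We use two priors with matching moments, as in [7, 11]. This method has been applied to Schatten norms in other observation models in [18, 19].

Let $r$ be a large integer and $L=\lceil4\log_2r\rceil$. By Bernstein's theorem [4], if $p>0$ is not an even integer, the uniform distance on $[-1,1]$ from $|t|^p$ to the polynomials of degree at most $L$ is at least $c_pL^{-p}$. By duality, there are probability measures $\nu_0,\nu_1$ on $[-1,1]$ whose moments agree up to order $L$, and such that
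$$\int|t|^p\,d(\nu_1-\nu_0)\ge c_pL^{-p}.$$

Under hypothesis $i\in\{0,1\}$, draw $t_1,\dots,t_r$ independently from $\nu_i$. Let $u_l,v_l$ be independent uniform sign vectors, and let $Z$ have independent standard Gaussian entries. Set
$$Y=r^{-1/2}\sum_{l=1}^rt_l\,u_lv_l^\top+Z .$$
Let $A$ be obtained by truncating the entries of $Y/L$ to $[-1,1]$.

We first show that $F_p(A)$ separates the two hypotheses. As $n\to\infty$, the functions $u_l$ become orthonormal, and so do the $v_l$. Also $F_p(Z)\le s(Z)^{p-2}\phi(Z)\to0$. Hence, in probability,
$$F_p(Y/L)-L^{-p}r^{-p/2}\sum_l|t_l|^p\to0 .$$
The entries of $Y$ are sub-Gaussian with variance proxy $2$, so $\mathbb E\,\phi(A-Y/L)\le Ce^{-L^2/4}$. The functional $F_p^{1/p}$ is a norm dominated by $\phi^{1/2}$. So, with probability at least $0.99$, truncation changes $F_p$ by an amount that decays faster than any power of $r$. Finally, $\sum_l|t_l|^p$ has standard deviation at most $\sqrt r$, while its means under the two hypotheses differ by at least $c_prL^{-p}$.

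Consequently, for large $r$ and then large $n$, there are two intervals at distance at least $c_pr^{1-p/2}L^{-2p}$ that contain $F_p(A)$ with probability at least $0.95$ under the respective hypotheses.

We now show that the hypotheses cannot be distinguished from a fixed set $G$ of $Q\le r^2/30$ entries of $Y$. Change the laws of the $t_l$ from $\nu_0$ to $\nu_1$ one at a time. At each step the other summands are independent of the one being changed, and adding them cannot increase the total variation distance. The total distance is therefore at most $r$ times the distance between the two laws of $r^{-1/2}t\,uv^\top+Z$ on $G$.

Let $g_0,g_1$ be the densities of these two laws with respect to the standard Gaussian measure. Put $\Xi=\sum_{(a,b)\in G}u_av_b$. In $L_2$ of the Gaussian measure,
$$\langle g_i,g_{i'}\rangle=\mathbb E\exp(tt'\Xi/r),$$
where $t\sim\nu_i$, $t'\sim\nu_{i'}$ and $\Xi$ are independent. Bonami's inequality [6] for polynomials of degree two gives $\mathbb E|\Xi|^j\le j^jQ^{j/2}$. Expanding the exponential and using the matched moments, we get
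$$\|g_0-g_1\|^2=\sum_{j>L}\Big(\int t^j\,d(\nu_0-\nu_1)\Big)^2\frac{\mathbb E\,\Xi^j}{j!\,r^j}\le4\sum_{j>L}\Big(\frac{e\sqrt Q}{r}\Big)^j\le4\cdot2^{-L}.$$
The total variation distance between the hypotheses is thus at most $r2^{-L/2}\le1/r$.

It follows that $Q_p(\varepsilon)>r^2/30$ whenever $r$ is large and $2\varepsilon<c_pr^{1-p/2}L^{-2p}$. Taking
$$r=\Big\lfloor c_p'\big(\varepsilon\log^{2p}(1/\varepsilon)\big)^{-2/(p-2)}\Big\rfloor$$
with $c_p'$ small enough completes the proof. ∎

**Lemma 3.** *With $\kappa=\min\{1,p/2-1\}$, we have $\mathbb E\Delta_j^2\le C_p2^{-\kappa j}$ for all $j\ge0$.*

*Proof.* The case $j=0$ is clear. For $j\ge1$ we may assume, after transposing, that $B'$ and $B''$ are $a\times b$ matrices with the same column indices, where $a\ge2^{j/2-1}$. Put $\alpha=p/2$ and
$$\Sigma'=\frac{B'^\top B'}{ab},\qquad\Sigma''=\frac{B''^\top B''}{ab},\qquad\Sigma=\frac{\Sigma'+\Sigma''}2,\qquad D=\frac{\Sigma'-\Sigma''}2 .$$
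Both $\Sigma$ and $D$ have nuclear norm at most $1$. By convexity,
$$0\le-\Delta_j=\tfrac12\big(\|\Sigma+D\|_{S_\alpha}^\alpha+\|\Sigma-D\|_{S_\alpha}^\alpha\big)-\|\Sigma\|_{S_\alpha}^\alpha .$$

For $1\le\alpha\le2$, the Clarkson–McCarthy inequality [14] states that
$$\|\Sigma+D\|_{S_\alpha}^\alpha+\|\Sigma-D\|_{S_\alpha}^\alpha\le2\|\Sigma\|_{S_\alpha}^\alpha+2\|D\|_{S_\alpha}^\alpha .$$
Together with Hölder's inequality, it gives
$$|\Delta_j|\le\|D\|_{S_1}^{2-\alpha}\|D\|_F^{2\alpha-2}\le\|D\|_F^{2\kappa}.$$

For $\alpha\ge2$, the uniform smoothness inequality of [3] (see also [15]) states that
$$\tfrac12\big(\|\Sigma+D\|_{S_\alpha}^\alpha+\|\Sigma-D\|_{S_\alpha}^\alpha\big)\le\big(\|\Sigma\|_{S_\alpha}^2+(\alpha-1)\|D\|_{S_\alpha}^2\big)^{\alpha/2}.$$
It gives $|\Delta_j|\le C_p\|D\|_F^2$. So in both cases $|\Delta_j|\le C_p\|D\|_F^{2\kappa}$.

Given the column indices, $D$ is the mean of $a$ independent centered matrices of Frobenius norm at most $1$. Expanding the fourth power gives $\mathbb E\|D\|_F^4\le3/a^2\le12\cdot2^{-j}$. Since $\kappa\le1$, Jensen's inequality yields the claim. ∎
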